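# A first-moment proof of the Cox limit for minimum-weight paths with signed weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Maillard proved that the weights and hopcounts of the near-optimal paths between two vertices of a sparse Erdős–Rényi graph with signed weights converge to a Cox process. We give a short proof that uses only first moments of path counts. One union bound replaces the enumeration of overlapping pairs of paths, and Stein's method is not needed. The proof also works under a weaker moment assumption.

## 1. The theorem

Fix $\lambda>1$ and a real random variable $X$. In the graph $G_n$ on $\{1,\dots,n\}$, each pair is independently an edge with probability $\lambda/n$, and the edges carry independent weights distributed as $X$. All paths are simple. A path $p$ has total weight $X(p)$ and $H(p)$ edges.

We assume that $X$ is non-arithmetic, meaning that $\mathbf P(X\in d\mathbb Z)<1$ for all $d>0$, and that for some $\alpha>0$
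$$
\lambda\mathbf E[e^{-\alpha X}]=1,\qquad \mathbf E[X^2e^{-\alpha X}]<\infty,\qquad \mathbf E[Xe^{-\alpha X}]>0. \tag{1}
$$
The probability law $\lambda e^{-\alpha y}\,\mathbf P(X\in dy)$ then has mean $m>0$ and variance $\sigma^2\in(0,\infty)$. Put
$$
\gamma=\frac1{\alpha m},\qquad \beta=\frac{\sigma^2}{\alpha m^3},\qquad t=\frac{\log n}{\alpha},\qquad h_n(k)=\frac{k-\gamma\log n}{\sqrt{\beta\log n}}.
$$
The *extremal process* is the point process on $\mathbb S=[-\infty,\infty)\times[-\infty,\infty]$ given by
$$
\mathcal E_n=\sum_{p\,:\,1\to n\text{ in }G_n}\delta_{z(p)},\qquad z(p)=\big(X(p)-t,\ h_n(H(p))\big).
$$

Let $T$ be a Poisson($\lambda$) Galton–Watson tree with independent edge weights distributed as $X$. Write $V(u)$ for the weight of the path from the root to $u$. Let $W$ be the limit of the nonnegative martingale $W_k=\sum_{|u|=k}e^{-\alpha V(u)}$. Let $\tilde T$ be an independent copy of $T$, with corresponding variables $\tilde W_k$ and $\tilde W$. Given $W$ and $\tilde W$, let $\mathcal E_\infty$ be a Poisson process with intensity $W\tilde W\Lambda$, where
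$$
\Lambda(dx,dh)=\gamma\alpha e^{\alpha x}\,dx\otimes(2\pi)^{-1/2}e^{-h^2/2}\,dh .
$$

**Theorem.** *Under these assumptions, $\mathcal E_n\to\mathcal E_\infty$ in law for the vague topology on measures on $\mathbb S$. Moreover, $\mathbf P(\mathcal E_n=\emptyset)\to\mathbf P(\mathcal E_\infty=\emptyset)$.*

### Previous results

Bhamidi, van der Hofstad and Hooghiemstra treated exponential weights on this graph [1], and positive weights with a density on the configuration model [2]. Daly, Schulte and Shneer [4] obtained the Cox limit for general nonnegative weights by computing all moments.

For signed weights, the only proof I know is that of Ma and Maillard [10, Theorem 1.1]. They assume that $\psi(s)=\log\mathbf E e^{-sX}$ is finite near $\alpha$, that $\lambda e^{\psi(\alpha)}=1$, and that $\psi'(\alpha)<0$. This implies (1), with $m=-\psi'(\alpha)$ and $\sigma^2=\psi''(\alpha)$. So the theorem above contains theirs.

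Their proof uses three good events, a variant of the Chen–Stein bound, and two correlation estimates. Its longest part is a truncated second moment. There, pairs of paths are enumerated by the number and lengths of their common stretches, in three cases according to their ends.

### What is new

1. **No pairs of paths are counted.** If a second near-optimal path overlaps the middle of a given path, it contains an unusually light branch attached to that path. A union bound over the two ends of this branch handles every overlap pattern at once (Step 3). A short telescoping argument then gives the Laplace functional.
2. **Paths of exceptional shape need no estimates of their own.** Fatou's lemma discards them all together (Step 2).
3. **No exponential moment beyond $\alpha$ is used.** For example, let $X$ have density $3\lambda^{-1}e^{y}(2-y)^{-4}$ on $(-\infty,1]$, where $\lambda$ is the normalising constant. Then (1) holds with $\alpha=1$ and $m=1/2$, and $\lambda>1$ by Jensen's inequality. But $\psi(s)=\infty$ for all $s>1$, so [10] does not apply.

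We keep two ideas from [10]. One is to condition on slowly growing neighbourhoods of $1$ and $n$, which [10] traces to [8]. The other is to use that long paths from these two vertices have large weight. Lemma 1(c) is a form of the renewal computation in [4, 10], and we prove it in full. No result of those papers is assumed.

### Classical results used

Let $S_k=\xi_1+\dots+\xi_k$ be the random walk with step law $\lambda e^{-\alpha y}\,\mathbf P(X\in dy)$. We use the law of large numbers, the central limit theorem, the Laplace functional criterion for vague convergence in law [7, Chapter 4], and the following two facts. Both facts are also used in [10].

**Key renewal theorem on the line** [5, XI.1 and XI.9]. For a non-arithmetic walk with mean $m\in(0,\infty)$ and a directly Riemann integrable $\varphi$, the function $y\mapsto\sum_{k\ge0}\mathbf E\varphi(y-S_k)$ is bounded. It tends to $m^{-1}\int\varphi$ at $+\infty$ and to $0$ at $-\infty$. In particular,
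$$
U(y):=\sum_{k\ge0}\mathbf E\big[e^{\alpha(S_k-y)};\,S_k\le y\big]
$$
satisfies $C:=\sup U<\infty$, $U(+\infty)=\gamma$ and $U(-\infty)=0$.

**Biggins' theorem** [3, 9]. If $\mathbf EW_1=1$, $m\in(0,\infty)$ and $\mathbf E[W_1\log^+W_1]<\infty$, then $\mathbf EW=1$ and $\{W=0\}=\{T\text{ is finite}\}$ almost surely.

The last hypothesis holds here. If the root has $N$ children with weights $X_i$, convexity gives $W_1\log^+W_1\le\sum_{i\le N}e^{-\alpha X_i}(\log N+\alpha|X_i|)$, which is integrable by (1).

## 2. Three lemmas

Write $\nu(g)=\int g\,d\nu$, and let $C_c^+$ denote the nonnegative continuous functions with compact support. Throughout,
$$
r=\lceil(\log n)^{1/3}\rceil .
$$
Call a path *tame* if each of its initial or final segments with at least $r$ edges has weight at least $\sqrt r$.

**Lemma 1 (first moments).**

(a) *For every $y\in\mathbb R$, two given distinct vertices of $G_n$ are joined by a path of weight at most $t+y$ with probability at most $Ce^{\alpha y}$.*

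(b) *For fixed $b$, the expected number of non-tame paths from $1$ to $n$ of weight at most $t+b$ tends to $0$.*

(c) *Fix $g\in C_c^+(\mathbb S)$ and put*
$$
I_n(y,j)=\sum_{k\ge0}\mathbf E\Big[e^{\alpha(y+S_k-t)}\,g\big(y+S_k-t,\ h_n(j+k)\big)\Big].
$$
*Then $I_n(y,j)$ is bounded uniformly in $n,y,j$, and $I_n(y_n,j_n)\to\Lambda(g)$ whenever $y_n,j_n=o(\sqrt{\log n})$. Moreover,*
$$
\limsup_{n\to\infty}\mathbf E\,\mathcal E_n(g)\le\Lambda(g). \tag{2}
$$

*Proof.* Let $X_1,X_2,\dots$ be independent copies of $X$. By the definition of the walk, every function $F\ge0$ of finite sequences satisfies
$$
\lambda^k\,\mathbf EF(X_1,\dots,X_k)=\mathbf E\big[e^{\alpha S_k}F(\xi_1,\dots,\xi_k)\big]. \tag{3}
$$
Between two given vertices there are at most $n^{k-1}$ possible paths with $k$ edges, and each is present with probability $(\lambda/n)^k$. Since $n=e^{\alpha t}$, summing over the paths of $G_n$ between these vertices gives
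$$
\mathbf E\sum_pF(\text{weights along }p)\le\sum_{k\ge1}\mathbf E\big[e^{\alpha(S_k-t)}F(\xi_1,\dots,\xi_k)\big]. \tag{4}
$$
For any stopping time $\tau$, the strong Markov property gives
$$
\sum_{k\ge0}\mathbf E\big[e^{\alpha(S_k-y)};\,S_k\le y,\ \tau\le k\big]=\mathbf E\big[U(y-S_\tau);\,\tau<\infty\big]. \tag{5}
$$

(a) By (4), the expected number of such paths is at most $e^{\alpha y}U(t+y)$.

(b) Take $\tau=\inf\{i\ge r:S_i<\sqrt r\}$. By (4), (5) and the symmetry between $1$ and $n$, the expectation is at most $2Ce^{\alpha b}\,\mathbf P(\tau<\infty)$. This tends to $0$, because almost surely $S_i\ge\sqrt i$ for all large $i$.

(c) The map $g\mapsto I_n(y,j)$ is integration against a measure. Consider $Q=[-\infty,x]\times[h,\infty]$, where $x\in\mathbb R$ and $h\in[-\infty,\infty)$. Let $\tau$ be the least $k\ge0$ with $h_n(j+k)\ge h$. By (5), the measure of $Q$ is
$$
e^{\alpha x}\,\mathbf E\,U(t+x-y-S_\tau). \tag{6}
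$$
This is at most $Ce^{\alpha x}$, which proves the uniform bound.

Now let $y,j=o(\sqrt{\log n})$. If $h=-\infty$, then $\tau=0$ and (6) tends to $\gamma e^{\alpha x}=\Lambda(Q)$. If $h$ is finite, then $\tau\sim\gamma\log n$ and $m\tau=t+(h+o(1))\sigma\sqrt\tau$. So $(t+x-y-S_\tau)/(\sigma\sqrt\tau)$ converges in law to $\mathcal N-h$, with $\mathcal N$ standard normal. Hence (6) tends to $\gamma e^{\alpha x}\mathbf P(\mathcal N>h)=\Lambda(Q)$.

The support of $g$ lies in some $[-\infty,b]\times[-\infty,\infty]$, and $g$ is a uniform limit of linear combinations of indicators of sets $Q$ with $x\le b$. Therefore $I_n(y_n,j_n)\to\Lambda(g)$. Finally, (4) gives $\mathbf E\,\mathcal E_n(g)\le I_n(0,0)$, and (2) follows. ∎

Next we explore $G_n$ breadth first from $\{1,n\}$. We reveal the state (absent, or present with its weight) of every pair that has an endpoint at graph distance less than $r$ from $\{1,n\}$. Let $\mathcal F$ be the resulting $\sigma$-field. Given $\mathcal F$, the unrevealed pairs are independent and keep their original law.

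Let $\Omega_n\in\mathcal F$ be the event that the revealed edges form two disjoint trees, rooted at $1$ and $n$, with at most $n^{1/3}$ vertices in total. The following coupling is standard.

**Lemma 2 (local coupling).** *One can couple $G_n$ with $(T,\tilde T)$ so that, with probability tending to $1$, the event $\Omega_n$ holds and the two weighted trees are $T$ and $\tilde T$ cut at generation $r$.*

*Proof.* Suppose that $j\le n^{1/3}$ vertices have been found when we come to explore a vertex. The probability of a new edge to one of them is at most $\lambda j/n$. The number of new neighbours is $\mathrm{Bin}(n-j,\lambda/n)$, which is within $(\lambda^2+\lambda j)/n$ of Poisson($\lambda$) in total variation. The new weights are independent copies of $X$.

So, except with probability $O(n^{1/3}\cdot n^{-2/3})$, we can match the exploration with that of $(T,\tilde T)$ until it ends or finds more than $n^{1/3}$ vertices. The latter has probability $o(1)$ by Markov's inequality, since the two cut trees have expected total size at most $2(r+1)\lambda^r=n^{o(1)}$. ∎

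The last lemma uses a standard telescoping device; see [6] for related estimates.

**Lemma 3 (decoupling).** *Let $Z_1,\dots,Z_M$ take values in $[0,1]$, with means $a_i$, and put $\mu=\sum_i a_i$. Suppose that for each $i$ there are a $\sigma$-field $\mathcal G_i$ independent of $Z_i$ and an event $D_i\in\mathcal G_i$ with $\mathbf P(D_i)\le\varepsilon$, such that $Z_j\mathbf 1_{D_i^c}$ is $\mathcal G_i$-measurable for all $j\ne i$. Then*
$$
\Big|\mathbf E\prod_i(1-Z_i)-e^{-\mu}\Big|\le\big(\varepsilon+\max_i a_i\big)\mu .
$$

*Proof.* Put $\Pi_i=\prod_{j\le i}(1-Z_j)$. Since $\Pi_{i-1}\mathbf 1_{D_i^c}$ is independent of $Z_i$,
$$
\mathbf E\Pi_i-(1-a_i)\mathbf E\Pi_{i-1}=\mathbf E[a_i\Pi_{i-1};D_i]-\mathbf E[Z_i\Pi_{i-1};D_i].
$$
Both terms on the right lie in $[0,a_i\varepsilon]$, because $D_i$ is independent of $Z_i$. Hence $|\mathbf E\Pi_i-e^{-a_i}\mathbf E\Pi_{i-1}|\le a_i\varepsilon+a_i^2$. Induction on $i$ gives the result. ∎

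## 3. Proof of the theorem

By the Laplace functional criterion, $\mathcal E_n\to\mathcal E_\infty$ in law if, for every $f\in C_c^+(\mathbb S)$,
$$
\mathbf E\,e^{-\mathcal E_n(f)}\longrightarrow\mathbf E\,e^{-W\tilde W\Lambda(g)},\qquad\text{where } g=1-e^{-f}. \tag{7}
$$
By (2) and $\mathbf E[W\tilde W]=1$, replacing $f$ by $f'\in C_c^+(\mathbb S)$ changes each side by at most $\Lambda(|f-f'|)+o(1)$. As $\Lambda$ is carried by $\mathbb R^2$, we may assume that $f$ has compact support in $\mathbb R^2$.

Fix $b$ such that $g(x,h)=0$ for $x>b$, and put $\ell=2\gamma\log n$. For large $n$ we have $g(\cdot,h_n(k))=0$ unless $2r<k\le\ell$.

On $\Omega_n$, let $L$ and $\tilde L$ be the sets of vertices at depth $r$ in the two trees. For $w\in L\cup\tilde L$, let $V(w)$ be the weight of the tree path from the root to $w$. For $w$ outside the trees, put $V(w)=0$.

A *candidate* is a path $p$ from $1$ to $n$ in the complete graph, with at most $\ell$ edges, made of three parts:

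- the tree path from $1$ to some $u\in L$;
- a *bridge* $p^\circ$ from $u$ to some $v\in\tilde L$, whose inner vertices lie outside both trees;
- the tree path from $v$ to $n$.

Off $\Omega_n$ there are no candidates. The set of candidates is $\mathcal F$-measurable, and bridges consist of unrevealed pairs. For each candidate put
$$
Z_p=\begin{cases}g(z(p))&\text{if $p$ is present in $G_n$ and tame,}\\ 0&\text{otherwise,}\end{cases}
$$
and let $\mu_n=\sum_p\mathbf E[Z_p\mid\mathcal F]$. From now on, sums and products over $p$ run over candidates.

### Step 1. The conditional mean $\mu_n$ converges in law to $W\tilde W\Lambda(g)$

Define $\mu_n'$ like $\mu_n$, but without requiring tameness. By Lemma 1(b), $\mathbf E|\mu_n'-\mu_n|\to0$.

On $\Omega_n$, there are $(1+o(1))n^{k-1}$ bridges with $k$ edges between given $u\in L$ and $v\in\tilde L$, uniformly in $1\le k\le\ell-2r$. Each is present with conditional probability $(\lambda/n)^k$. So (3) gives
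$$
\mu_n'=(1+o(1))\sum_{u\in L,\ v\in\tilde L}e^{-\alpha(V(u)+V(v))}\,I_n\big(V(u)+V(v),\,2r\big).
$$
By Lemma 2, with probability tending to $1$ this double sum equals the same sum $J_n$ taken over generation $r$ of $T$ and $\tilde T$.

In those trees the expected number of pairs $(u,v)$ is $\lambda^{2r}$, and $V(u)+V(v)$ is a sum of $2r$ independent copies of $X$. Using (3) again,
$$
\mathbf E\big|J_n-W_r\tilde W_r\Lambda(g)\big|\le\mathbf E\big|I_n(S_{2r},2r)-\Lambda(g)\big|.
$$
Almost surely $S_{2r}=O(r)=o(\sqrt{\log n})$. So the right side tends to $0$ by Lemma 1(c) and bounded convergence. Since $W_r\tilde W_r\to W\tilde W$, the claim follows.

### Step 2. Only tame candidates matter

By Step 1 and Fatou's lemma,
$$
\liminf_n\mathbf E\sum_pZ_p=\liminf_n\mathbf E\mu_n\ge\mathbf E[W\tilde W]\,\Lambda(g)=\Lambda(g).
$$
The quantity $e^{-\mathcal E_n(f)}$ is the product of $1-g(z(q))$ over all paths $q$ from $1$ to $n$ in $G_n$. The product $\prod_p(1-Z_p)$ retains some of these factors. Therefore
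$$
0\le\prod_p(1-Z_p)-e^{-\mathcal E_n(f)}\le\mathcal E_n(g)-\sum_pZ_p .
$$
By (2) and the lower bound above, the right side has expectation tending to $0$. Thus
$$
\mathbf E\,e^{-\mathcal E_n(f)}=\mathbf E\prod_p(1-Z_p)+o(1). \tag{8}
$$

### Step 3. An overlap forces a light branch

Condition on $\mathcal F$, assume $\Omega_n$, and fix a candidate $p$. Let $\mathcal G_p$ be generated by the states of the unrevealed pairs that do not belong to $p^\circ$. It is independent of $Z_p$.

Let $D_p\in\mathcal G_p$ be the event that the edges among these pairs contain a path $s$ from a vertex $w'$ of $p^\circ$ to a different vertex $w\in p^\circ\cup L\cup\tilde L$, with
$$
X(s)\le t+b-\sqrt r-V(w).
$$
The unrevealed pairs keep their original law, so Lemma 1(a) applies to paths made of them. A union bound over $w'$ and $w$ gives
$$
\mathbf P(D_p\mid\mathcal F)\le\varepsilon_n:=Ce^{\alpha(b-\sqrt r)}\,\ell\,\Big(\ell+\sum_{w\in L\cup\tilde L}e^{-\alpha V(w)}\Big).
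$$
By Lemma 2, the last sum equals $W_r+\tilde W_r$ with probability tending to $1$, so it is tight. Also $\ell^2e^{-\alpha\sqrt r}\to0$, because $\sqrt r\ge(\log n)^{1/6}$. Hence $\varepsilon_n\to0$ in probability.

**Claim.** *If $q\ne p$ is a candidate with $Z_q>0$, and $q^\circ$ shares an edge with $p^\circ$, then $D_p$ occurs.*

*Proof.* The only subpath of $p^\circ$ that joins $L$ to $\tilde L$ is $p^\circ$ itself. So $q^\circ$ has an edge outside $p^\circ$. Extend this edge to a maximal subpath $s$ of $q^\circ$ having no edge in $p^\circ$.

By maximality, an end of $s$ that is an inner vertex of $q^\circ$ lies on $p^\circ$. At least one end $w'$ is of this kind, because $s\ne q^\circ$. The other end $w$ is either of this kind too, or is an end of $q^\circ$ and so lies in $L\cup\tilde L$.

Removing the edges of $s$ from $q$ leaves an initial and a final segment, each with at least $r$ edges. The segment at $w'$ weighs at least $\sqrt r$, since $q$ is tame. The segment at $w$ weighs at least $V(w)$: it weighs exactly $V(w)$ if $w\in L\cup\tilde L$, and otherwise it weighs at least $\sqrt r>0=V(w)$. Finally, $Z_q>0$ implies $X(q)\le t+b$. Hence $X(s)\le t+b-\sqrt r-V(w)$. ∎

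Now let $q\ne p$ be any candidate. If $q^\circ$ shares an edge with $p^\circ$, the Claim gives $Z_q\mathbf 1_{D_p^c}=0$. If it does not, $Z_q$ is $\mathcal G_p$-measurable. So Lemma 3 applies conditionally on $\mathcal F$. Every bridge contains an unrevealed pair, so $\mathbf E[Z_p\mid\mathcal F]\le\lambda/n$. We obtain, on $\Omega_n$,
$$
\Big|\mathbf E\Big[\prod_p(1-Z_p)\,\Big|\,\mathcal F\Big]-e^{-\mu_n}\Big|\le(\varepsilon_n+\lambda/n)\,\mu_n .
$$
The right side tends to $0$ in probability, since $\mu_n$ is tight. The left side is at most $1$ and vanishes off $\Omega_n$. Taking expectations and using Step 1,
$$
\mathbf E\prod_p(1-Z_p)=\mathbf E\,e^{-\mu_n}+o(1)\longrightarrow\mathbf E\,e^{-W\tilde W\Lambda(g)} .
$$
Together with (8), this proves (7).

### Step 4. The probability that there is no path

Since $\Lambda$ has infinite mass, $\mathbf P(\mathcal E_\infty=\emptyset)=\mathbf P(W\tilde W=0)$.

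For every $f\in C_c^+(\mathbb S)$ we have $\mathbf P(\mathcal E_n=\emptyset)\le\mathbf E\,e^{-\mathcal E_n(f)}$. Applying (7) and then letting $\Lambda(1-e^{-f})\to\infty$ gives
$$
\limsup_n\mathbf P(\mathcal E_n=\emptyset)\le\mathbf P(W\tilde W=0).
$$

Conversely, by Biggins' theorem, the probability that generation $r$ of $T$ or of $\tilde T$ is empty tends to $\mathbf P(W\tilde W=0)$. When this happens and the coupling of Lemma 2 succeeds, one of the two disjoint trees is a whole component of $G_n$. Then no path joins $1$ to $n$. Hence
$$
\liminf_n\mathbf P(\mathcal E_n=\emptyset)\ge\mathbf P(W\tilde W=0),
$$
and the theorem is proved. ∎
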